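\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Uq}{U_q(\widehat{\g})}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Level-one representations of quantum affine superalgebras]
{Level-one representations of the orthosymplectic and exceptional
quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level-one bosonization of Kimura, Shiraishi and Uchiyama is extended
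from type $A$ to the untwisted quantum affine superalgebras of types
$\osp(M|2N)$ with $M\ge2$, $D(2,1;\al)$, $G(3)$ and $F(4)$. In each type
we obtain irreducible highest weight modules and a character formula.
A vertex operator for the vector representation of $\osp(M|2N)$ is also
bosonized.
\end{abstract}
\maketitle

\section{Introduction}

Free fields are the main source of explicit highest weight modules over
quantum affine algebras. At level one the construction is due to Frenkel
and Jing \cite{FJ} for simply laced types; see \cite{B,J1,J2} for the
others. Kimura, Shiraishi and Uchiyama \cite{KSU} carried it over to the
superalgebras of type $A$. The case $\mathfrak{gl}(N|N)$ was added in
\cite{Z2}, and Xu and Zhang \cite{XZ} treated three series without
isotropic roots, among them $\osp(1|2N)^{(1)}$. In type $A$ there are also
Wakimoto realizations at arbitrary level \cite{AOS,Ko}, on much larger
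Fock spaces. For other types, Drinfeld presentations are studied in
\cite{HSTY,BFK}, and the undeformed level-one modules of
$\widehat{\osp}(M|2N)$ are constructed in \cite{FF,KW}.

Our purpose is to give the level-one construction for all the remaining
basic classical Lie superalgebras, and to prove that it yields irreducible
modules. The main results are as follows.
\begin{itemize}
\item For $\osp(M|2N)$, $M\ge2$, we bosonize the Drinfeld generators
(Proposition \ref{real}). Restriction to a subdiagram gives back
\cite[Proposition 2.1]{KSU}. The kernel of the zero modes $\eta_0$ is the
sum of two irreducible modules and has a product character
(Proposition \ref{irr}).
\item For $F(4)$, $G(3)$ and $D(2,1;\al)$ we build the irreducible module
$V(\La_0)$ from free bosons and the vacuum module of quantum affine
$\fsl(2|1)$ of level $2$, $3$ and $1/\al$ respectively
(Proposition \ref{exc}). For $F(4)$ and $G(3)$ this vacuum module is
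realized by two or three copies of the currents of \cite{KSU}.
\end{itemize}
We construct $e_0$ and $f_0$ directly, so these are modules for the
Chevalley presentation as well. Their characters are shown to be the
classical ones, with one restriction: if $\al$ is rational and $1/\al$ is
not a positive integer, the character for $D(2,1;\al)$ is only reduced to
that for $\fsl(2|1)$. Twisted algebras are not considered.

We use the $Z$-operators of Lepowsky and Wilson \cite{LW} in the quantum
form of Jing \cite{J1}. Treating long roots by a lattice and the other
roots by $Z$-operators is the method of \cite{J1,J2} for non-simply-laced
Lie algebras. At $q=1$, a close relation between $\widehat D(2,1;\al)$
and $\widehat{\fsl}(2|1)$ was found in \cite{BFST}.

The rest of this section fixes the algebras and reduces their defining
relations to three. Section 2 contains the realizations, the
irreducibility proofs and the characters. Section 3 treats the vertex
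operator.

\subsection{Quantum affine superalgebra $\Uq$}
We work over $\K=\C((\hbar))$ and put $\A=\C[[\hbar]]$,
$q^x=e^{x\hbar}$,
\[
\{T\}=\frac{T-T^{-1}}{q-q^{-1}},\qquad [x]=\{q^x\}.
\]
For a complex number $x\ne0$, $[x]$ is a unit of $\A$. Brackets of
operators are supercommutators.

Let $\al_i$, $i\in I=\{1,\dots,r\}$, be simple roots of $\g$, with
parities $|i|$. Put $\sigma_i=(-1)^{|i|}$ and $a_{ij}=(\al_i|\al_j)$.
We use the following data.

\smallskip
(a) $\g=\osp(M|2N)$ with $M\ge2$, $N\ge1$ and
$r=\lfloor M/2\rfloor+N$. Choose any signs $\nu_1,\dots,\nu_r$, exactly
$N$ of them negative, with $\nu_r=1$. Let $P=\bigoplus_l\Z\ep_l$ with
$(\ep_l|\ep_{l'})=\nu_l\delta_{ll'}$, where $\ep_l$ is odd if
$\nu_l=-1$. The simple roots are
\[
\al_i=\ep_i-\ep_{i+1}\quad(i<r),\qquad
\al_r=\begin{cases}\ep_r&(M\text{ odd}),\\
\ep_{r-1}+\ep_r&(M\text{ even}).\end{cases}
\]

(b) $\g$ is exceptional. Only $\al_1$ is odd. We have $a_{11}=0$,
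$a_{12}=-1/k$, $a_{22}=2/k$, and $a_{ii}=2$ for $i\ge3$. The value of $k$
and the other nonzero entries above the diagonal are
\[
\begin{array}{llll}
D(2,1;\al),\ \al\ne0,-1:& r=3,& k=1/\al,& a_{13}=-1,\\
G(3):& r=3,& k=3,& a_{23}=-1,\\
F(4):& r=4,& k=2,& a_{23}=a_{34}=-1.
\end{array}
\]

In all cases $(a_{ij})$ is nondegenerate. Let $Q$ be the root lattice,
$Q_+=\sum\Z_{\ge0}\al_i$, and $\theta$ the highest root. All modules and
submodules are graded by a weight $\mu\in\C\otimes Q$ and a degree $d$.
The operator $K_\beta$ acts on weight $\mu$ by $q^{(\beta|\mu)}$, and
$K_i=K_{\al_i}$.

Put $\al_0=\delta-\theta$. The algebra $\Uq$ \cite{Y} has generators
$e_i,f_i$ and commuting $t_i^{\pm1}$ $(0\le i\le r)$, subject to
\begin{equation}\label{chev}
t_ie_jt_i^{-1}=q^{a_{ij}}e_j,\qquad t_if_jt_i^{-1}=q^{-a_{ij}}f_j,\qquad
[e_i,f_j]=\delta_{ij}\{t_i\}
\end{equation}
and to Serre relations. Those for the $e_i$ lie in $\mathcal I$, the
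largest proper weight-graded ideal of the free algebra on the $e_i$ such
that $[f_j,\mathcal I]\subset\mathcal It_j+\mathcal It_j^{-1}$ for all
$j$. Those for the $f_i$ are their mirror images. Such relations hold
automatically in an irreducible highest weight module for \eqref{chev}.
That module is therefore the irreducible $\Uq$-module $V(\La)$. We write
$L(\La)$ for its classical counterpart, and $\La_0$ for the level-one
weight with zero classical part. Highest weights are taken modulo
$\delta$.

The Drinfeld generators $X^{\pm,i}_n$ $(n\in\Z)$ and $h^i_n$ $(n\ne0)$,
$i\in I$, have weights $\pm\al_i$ and $0$, and lower the degree by $n$.
Put $X^{\pm,i}(z)=\sum_nX^{\pm,i}_nz^{-n-1}$ and
\[
\psi^{\pm,i}(z)=\sum_n\psi^{\pm,i}_nz^{-n}
=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{n>0}h^i_{\pm n}z^{\mp n}\Bigr).
\]
With $\gamma$ central, the Drinfeld relations are
\begin{gather}
[h^i_m,h^j_n]=\delta_{m+n,0}\frac{[a_{ij}m]}{m}\{\gamma^m\},\label{hh}\\
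[h^i_m,X^{\pm,j}_n]=\pm\frac{[a_{ij}m]}{m}\gamma^{\mp|m|/2}
X^{\pm,j}_{m+n},\label{hx}\\
[X^{+,i}_m,X^{-,j}_n]=\delta_{ij}
\frac{\gamma^{(m-n)/2}\psi^{+,i}_{m+n}-\gamma^{(n-m)/2}\psi^{-,i}_{m+n}}
{q-q^{-1}},\label{xx}\\
(z-q^{\pm a_{ij}}w)X^{\pm,i}(z)X^{\pm,j}(w)
=(-1)^{|i||j|}(q^{\pm a_{ij}}z-w)X^{\pm,j}(w)X^{\pm,i}(z),\label{quad}\\
\operatorname{Sym}\,s(X^{+,1},\dots,X^{+,r})=0,\label{serre}
\end{gather}
together with the mirror image of \eqref{serre} for the $X^{-,i}$. In
\eqref{serre}, $s(e_1,\dots,e_r)$ is any homogeneous element of
$\mathcal I$ not involving $e_0$. The occurrences of $e_i$ are replaced
by $X^{+,i}(z_{i,1}),X^{+,i}(z_{i,2}),\dots$, and we symmetrize in the
variables belonging to each $i$. In particular
$[X^{\pm,i}(z),X^{\pm,j}(w)]=0$ if $a_{ij}=0$. Level one means
$\gamma=q$.

\subsection{Reduction of the relations}
Call a graded space $V=\bigoplus V_{\mu,d}$ \emph{admissible} if
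\begin{itemize}
\item its degrees $d\in\frac12\Z$ are bounded below, and each
$V_d=\bigoplus_\mu V_{\mu,d}$ is finite dimensional;
\item it carries operators satisfying \eqref{hh}--\eqref{xx} with
$\gamma=q$.
\end{itemize}
A \emph{lattice} is a graded free $\A$-form $V_\A$ stable under these
operators. Its \emph{reduction} is $V_\A/\hbar V_\A$. For $i\in I$ put
$e_i=X^{+,i}_0$, $f_i=X^{-,i}_0$, $t_i=K_i$, and let
$t_0=qK_\theta^{-1}$.

\begin{prop}\label{crit}
Let $\g$ be as in {\rm(a)} or {\rm(b)}, and let $V$ be admissible.
\begin{enumerate}
\item The relations \eqref{quad} and \eqref{serre} hold on $V$.
\item There are polynomials $e_0,f_0$ in the Drinfeld generators,
independent of $V$, for which \eqref{chev} holds. Together with the
$K_i^{\pm1}$, the Chevalley and the Drinfeld generators generate the same
$\A$-algebra.
\item If $V$ is irreducible, then $V\cong V(\La)$ for some $\La$. If it
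also has a lattice with irreducible reduction, then
$\ch V=\ch L(\La)$.
\end{enumerate}
\end{prop}

\begin{proof}
We compute in the algebra $\mathcal U$ defined by \eqref{hh}--\eqref{xx},
modulo the elements that vanish on all admissible spaces. These relations
are preserved by the anti-involution
\[
\omega:\quad X^{\pm,i}_n\mapsto X^{\mp,i}_{-n},\quad h^i_n\mapsto h^i_{-n},
\quad K_i\mapsto K_i^{-1},\quad\hbar\mapsto-\hbar,
\]
where $\omega(xy)=\omega(y)\omega(x)$ without sign. The graded dual of an
admissible space, twisted by $\omega$, is admissible. So $\omega$ acts on
$\mathcal U$.

For $x$ of weight $\mu$ define the adjoint action
\[
E_ix=e_ix-(-1)^{|i||x|}q^{-(\al_i|\mu)}xe_i,\qquad
F_ix=[f_i,x]K_i^{-1}.
\]
It satisfies $[E_i,F_j]x=\delta_{ij}[(\al_i|\mu)]x$. Put
$x_i=X^{+,i}_1$ and $y_i=X^{-,i}_1K_i^{-1}$. By \eqref{hx} and
\eqref{xx},
\begin{equation}\label{local}
\begin{aligned}
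E_jh^i_1&=-q^{-1/2}[a_{ij}]x_j,&F_jh^i_1&=q^{1/2}[a_{ij}]y_j,\\
E_jy_i&=\delta_{ij}q^{-1/2}h^i_1,&
F_jx_i&=-\delta_{ij}\sigma_iq^{1/2}h^i_1.
\end{aligned}
\end{equation}

\emph{Step 1: a vanishing principle.} Let $\tilde\g$ be the Lie
superalgebra with the Chevalley generators of $\g$ and no Serre
relations. We claim that a finite dimensional weight module of $\tilde\g$
is zero if all its weights lie in $Q_+\setminus\{0\}$, or all in
$-Q_+\setminus\{0\}$.

Indeed, a simple subquotient is an irreducible highest weight module,
hence a $\g$-module. So the sum of its weights is invariant under the
Weyl group of $\g_{\bar0}$. There is no nonzero invariant vector unless
$\g=\osp(2|2N)$. In that case the invariant vectors are the multiples of
$\al_r-\al_{r-1}$, and none lies in $\pm Q_+\setminus\{0\}$. This proves
the claim.

It follows that a homogeneous $x\in\mathcal U$ of weight in
$Q_+\setminus\{0\}$ is zero if $F_jx=0$ for all $j$. To see this, restrict
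to $V_d$ the $\A$-span of the elements $E_{i_1}\cdots E_{i_n}x$. This
span is finitely generated and stable under all $E_j$ and $F_j$. Its
reduction is zero by the claim, so it is zero.

\emph{Step 2: proof of (1).} By Step 1 and induction on the height, every
$s(e_1,\dots,e_r)\in\mathcal I$ vanishes. Next, \eqref{local} gives
\[
F_lE_ix_j=[a_{ij}]\bigl(\delta_{lj}(-1)^{|i||j|}\sigma_jx_i
-\delta_{li}\sigma_ix_j\bigr).
\]
Hence $E_ix_j+(-1)^{|i||j|}E_jx_i$ is killed by all $F_l$, and vanishes.
These two identities are the residues, in all variables, of \eqref{serre}
and of \eqref{quad} with the upper sign.

The matrix $([a_{ij}n])$ is invertible for $n\neq0$. So for each $i$ some
linear combination $h$ of $h^1_n,\dots,h^r_n$ satisfies
$[h,X^{+,j}(z)]=\delta_{ij}z^nX^{+,j}(z)$. Taking commutators with these
elements, we see that the residues still vanish after multiplication by
any product of power sums $\sum_mz_{i,m}^n$. Such products span the
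Laurent polynomials that are symmetric in the variables of each $i$. Both
relations have this symmetry, so they hold. The one exception is
\eqref{quad} with $i=j$ odd; there $a_{ii}=0$, and it follows from
\eqref{serre}. Applying $\omega$ gives the relations for $X^{-,i}$.

\emph{Step 3: the adjoint representation.} Let $\fa$ be the $\A$-span of
the $h^i_1$, the $E_{i_1}\cdots E_{i_n}x_j$ and the
$F_{i_1}\cdots F_{i_n}y_j$. By \eqref{local} it is stable under all $E_i$
and $F_i$. Its weights lie in $\pm Q_+$, and its zero weight space is
spanned by the $h^i_1$.

Take $V\ne0$ and restrict $\fa$ to $\bigoplus_{d\le D}V_d$. For large $D$
the $h^i_1$ remain independent, by \eqref{hh}. Let $\bar\fa$ be the
reduction of this image; it is a finite dimensional $\tilde\g$-module.
At $\hbar=0$, \eqref{local} becomes the set of relations satisfied by the
Chevalley generators $h_i,e_i,f_i$ in the adjoint module $\g$. Consider
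the submodule of $\bar\fa\oplus\g$ generated by the pairs $(h^i_1,h_i)$.
Its zero weight space is spanned by these pairs, and it projects onto
both summands. The kernel of either projection has no zero weight, so it
is the direct sum of a submodule with positive weights and one with
negative weights. By Step 1 both kernels vanish, and $\bar\fa\cong\g$.

This holds for every $V\ne0$, including direct sums, and all large $D$.
Therefore $\fa/\hbar\fa\cong\g$, and $\fa$ acts faithfully on each
$V\ne0$. In particular the nonzero weights of $\fa$ are the roots.

\emph{Step 4: a rank two computation.} Call $y\in\fa$ of weight $\mu$
\emph{good} if $[y,\omega y]=c\{qK_\mu\}$, where $c$ is a unit of $\A$
fixed by $\omega$. By \eqref{xx}, $y_i$ is good with $c=\sigma_i$.

Fix $i$ and omit it from $e,f,E,F,K,\sigma$. For homogeneous $y,y'$, with
$y'$ of weight $\mu'$, expansion of the brackets gives
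\begin{equation}\label{leib}
[Fy,\omega y']K=\epsilon[y,\omega Ey']
+q^{(\al_i|\mu')}f[y,\omega y']-\epsilon[y,\omega y']f,
\end{equation}
where $\epsilon=(-1)^{|i|(|y|+|y'|)}$. Suppose that $y$ is good and
$Ey=0$. Put
\[
\mu_n=\mu-n\al_i,\qquad T_n=qK_{\mu_n},\qquad
C_{m,n}=[F^my,\omega F^ny].
\]
We have $EF^ny=u_nF^{n-1}y$, where $u_0=0$ and
$u_{n+1}=\sigma u_n+[(\al_i|\mu_n)]$. Put $c_0=c$ and
$c_{n+1}=\sigma u_{n+1}c_n$. We claim that
\[
C_{n,n}=c_n\{T_n\},\qquad C_{n,n-1}=\sigma c_nfT_n\quad(n\ge1);
\]
compare the formulas for root vectors in \cite{H}. Assume this for $n$.
Then \eqref{leib} for the pair $(F^ny,F^ny)$ gives
\[
C_{n+1,n}K=c_n\bigl(\sigma u_n+[(\al_i|\mu_n)]\bigr)fT_n
=u_{n+1}c_nfT_n,
\]
which is the second formula for $n+1$. Applying $\omega$ we get
$C_{n,n+1}=u_{n+1}c_nT_{n+1}^{-1}e$. Now \eqref{leib} for the pair
$(F^ny,F^{n+1}y)$ gives
\[
C_{n+1,n+1}K=\sigma u_{n+1}c_n\bigl(\{T_n\}-T_{n+1}^{-1}\{K\}\bigr)
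=c_{n+1}\{T_{n+1}\}K,
\]
and the claim follows.

\emph{Step 5: proof of (2) and (3).} Let $y$ be good of weight $-\beta$,
and suppose that $\beta-\al_i$ is neither a root nor zero. Then $E_iy=0$
by Step 3. By Step 4, $F_iy$ is good if $(\al_i|\beta)\ne0$, and $F_i^2y$
is good if $i$ is even and $(\al_i|\beta)=-a_{ii}$. Moves
$\beta\to\beta+\al_i$ and $\beta\to\beta+2\al_i$ of these two kinds lead
from a simple root to $\theta$, as follows.

In case (a), start from $\al_r$ if $M$ is even. If $M$ is odd, start from
$\al_{r-1}$ and add $2\al_r$. Either way we have $\ep_{r-1}+\ep_r$.
Adding $\al_{l-1}$ and then $\al_l$ takes $\ep_l+\ep_{l+1}$ to
$\ep_{l-1}+\ep_l$. If $\nu_1=1$, this leads to $\theta=\ep_1+\ep_2$.
Otherwise let $\nu_1=\dots=\nu_l=-1$ and $\nu_{l+1}=1$. Stop at
$\ep_l+\ep_{l+1}$ and add $\al_l,2\al_{l-1},\dots,2\al_1$ in turn to
reach $\theta=2\ep_1$.

In case (b), start from $\al_1$ and add in turn
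\[
\begin{array}{ll}
D(2,1;\al):&\al_2,\ \al_3,\ \al_1,\\
G(3):&\al_2,\ \al_3,\ 2\al_2,\ \al_3,\ \al_2,\ \al_1,\\
F(4):&\al_2,\ \al_3,\ \al_4,\ \al_2,\ \al_3,\ \al_2,\ \al_1.
\end{array}
\]

Let $e_0$ be the resulting good element of weight $-\theta$, with
constant $c$, and put $f_0=c^{-1}\omega e_0$. Then $[e_0,f_0]=\{t_0\}$.
For $i\in I$ we have $F_ie_0=0$, because $\theta+\al_i$ is not a root.
Thus $[f_i,e_0]=0$, and $\omega$ gives $[f_0,e_i]=0$. This proves
\eqref{chev}.

Applying the $E_i$ to $e_0$ in reverse order returns a unit multiple of
the initial $y_j$. The Dynkin diagram is connected, so \eqref{local} then
produces all $h^i_1$. By $\omega$ we also obtain all $h^i_{-1}$. Now
\eqref{hx} produces all $X^{\pm,i}_n$, and \eqref{xx} all $h^i_n$. Only
units of $\A$ have been inverted, so (2) follows.

Finally, a vector of maximal weight in the lowest degree of $V$ is killed
by $e_0,\dots,e_r$. So (3) follows from (2), applied to $V$ and to the
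reduction.
\end{proof}

\section{Level-one representations of $\Uq$}

\subsection{Free field realization}
Let $\cH=\K[h^i_{-n}\mid i\in I,\ n>0]$ be the Fock space of \eqref{hh}
with $\gamma=q$. Put
\begin{gather*}
\Gamma_i^\pm(z)=
\exp\Bigl(\pm\sum_{n>0}\frac{q^{\mp n/2}}{[n]}h^i_{-n}z^n\Bigr)
\exp\Bigl(\mp\sum_{n>0}\frac{q^{\mp n/2}}{[n]}h^i_nz^{-n}\Bigr),\\
G_a(x)=\exp\sum_{n>0}\frac{[an]}{n[n]}x^n,\qquad
R_a(z,w)=z^{-a}G_a(w/z),\\
\Pi=(z-qw)(z-q^{-1}w).
\end{gather*}
As expansions in $w/z$ we have
\begin{equation}\label{R}
R_{-2}=\Pi,\quad R_{-1}=z-w,\quad R_0=1,\quad R_1=(z-w)^{-1},\quad
R_2=\Pi^{-1}.
\end{equation}
Write $\delta(x)=\sum_{n\in\Z}x^n$. The next lemma is the usual passage
to $Z$-operators \cite{LW,J1}. It needs only the nondegeneracy of
$(a_{ij})$.

\begin{lem}\label{Z}
Let $\Omega$ be a graded space with degrees bounded below and
$\dim\Omega_d<\infty$. Let $Z_i^\pm(z)$ be fields on $\Omega$, graded
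like $X^{\pm,i}(z)$. Then $V=\cH\otimes\Omega$, with
$X^{\pm,i}(z)=\Gamma_i^\pm(z)\otimes Z_i^\pm(z)$, is admissible if and
only if
\begin{multline}\label{ZZ}
G_{a_{ij}}(w/z)Z_i^+(z)Z_j^-(w)
-(-1)^{|i||j|}G_{a_{ij}}(z/w)Z_j^-(w)Z_i^+(z)\\
=\delta_{ij}\,
\frac{\delta(qw/z)K_i-\delta(q^{-1}w/z)K_i^{-1}}{(q-q^{-1})zw}.
\end{multline}
Every admissible space is of this form. It is irreducible if and only if
$\Omega$ is irreducible under the $Z_i^\pm(z)$. Lattices factor in the
same way, and the same criterion applies to their reductions.
\end{lem}

\begin{proof}
The $\Gamma_i^\pm(z)$ satisfy \eqref{hx}. The products
$\Gamma_i^+(z)\Gamma_j^-(w)$ and $\Gamma_j^-(w)\Gamma_i^+(z)$ equal the
normally ordered product times $G_{a_{ij}}(w/z)$ and $G_{a_{ij}}(z/w)$
respectively. Moreover
\[
{:}\Gamma_i^+(q^{\pm1}w)\Gamma_i^-(w){:}\;K_i^{\pm1}
=\psi^{\pm,i}(q^{\pm1/2}w).
\]
So \eqref{xx} is \eqref{ZZ} tensored with
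${:}\Gamma_i^+(z)\Gamma_j^-(w){:}$, whose vacuum expectation value is
$1$.

The pairing \eqref{hh} is invertible over $\A$. Hence a graded Heisenberg
module with degrees bounded below is the tensor product of the Fock space
with the common kernel $\Omega$ of the $h^i_n$, $n>0$. This holds over
$\K$, $\A$ and $\A/\hbar\A$, and it applies to submodules too. Multiply
$X^{\pm,i}(z)$ on the left and right by the inverses of the two
exponentials in $\Gamma_i^\pm(z)$. The result commutes with all $h^j_n$,
so it is $1\otimes Z_i^\pm(z)$. The remaining assertions follow.
\end{proof}

Now let $\g=\osp(M|2N)$. For each $l$ with $\nu_l=-1$ take a free boson
\[
c^l(z)=Q_l+c^l_0\ln z-\sum_{n\ne0}\frac{c^l_n}nz^{-n},\qquad
[c^l_m,c^l_n]=m\delta_{m+n,0},\quad[c^l_0,Q_l]=1.
\]
Let $\eta^l(z)={:}e^{c^l(z)}{:}$ and $\xi^l(z)={:}e^{-c^l(z)}{:}$, with
the usual signs making these fields anticommute for different $l$. As in
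\cite{KSU} (see also \cite{JKM}), put
\[
\chi_l^-(z)=\eta^l(z),\qquad
\chi_l^+(z)=\frac{\xi^l(qz)-\xi^l(q^{-1}z)}{(q-q^{-1})z}.
\]
If $\nu_l=1$, put $\chi_l^\pm(z)=1$. For odd $M$ we also use Bernard's
neutral fermion \cite{B},
\[
\phi(z)=\sum_{s\in\Z+\frac12}\phi_sz^{-s-\frac12},\qquad
\phi_s\phi_{s'}+\phi_{s'}\phi_s
=\delta_{s+s',0}\frac{q^s+q^{-s}}{q^{1/2}+q^{-1/2}}.
\]
We let $\phi$ \emph{commute} with the $\chi_l^\pm$. Its Fock space is
$\mathcal N$; for even $M$ put $\mathcal N=\K$.

For $\mu=\sum\mu_l\ep_l$ let $\mathcal C_\mu$ be the Fock space of the
$c^l$ on which $c^l_0=-\mu_l$. For
$\kappa\in\bigoplus_{\nu_l=-1}\C\ep_l$ put
\[
\F(\kappa)=\cH\otimes\mathcal N\otimes
\bigoplus_{\la\in P}\mathcal C_{\kappa+\la}\otimes e^{\kappa+\la}.
\]
Write $\la=\sum n_j\al_j$ if $\la\in Q$, and $\la=\ep_r+\sum n_j\al_j$
otherwise. For $\mu=\kappa+\la$ define
\begin{equation}\label{cocycle}
e^{\al_i}\cdot e^\mu=(-1)^{\sum_{j<i}a_{ij}n_j}e^{\mu+\al_i},\qquad
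z^{\al_i}\cdot e^\mu=z^{(\al_i|\mu)}e^\mu,
\end{equation}
and $e^{-\al_i}=(e^{\al_i})^{-1}$. Then
$e^{\al_i}e^{\al_j}=(-1)^{a_{ij}}e^{\al_j}e^{\al_i}$ for $i\ne j$.

\begin{prop}\label{real}
For every $\kappa$, the relations \eqref{hh}--\eqref{serre} of
$U_q(\widehat{\osp}(M|2N))$ hold on $\F(\kappa)$ with $\gamma=q$ and
\begin{equation}\label{currents}
X^{\pm,i}(z)=\Gamma_i^\pm(z)\,S_i^\pm(z)\,e^{\pm\al_i}z^{\pm\al_i},
\end{equation}
where
\begin{align*}
S_i^+(z)&=\chi_i^+(z)\chi_{i+1}^-(z),&
S_i^-(z)&=\nu_i\,\chi_{i+1}^+(z)\chi_i^-(z)\quad(i<r),\\
S_r^\pm(z)&=S_{r-1}^\pm(z)\quad(M\text{ even}),&
S_r^\pm(z)&=\phi(z)\quad(M\text{ odd}).
\end{align*}
\end{prop}

For the signs $(+,\dots,+,-,\dots,-,+)$, the currents with $i\le r-2$ are
those of \cite[(2.9)--(2.14)]{KSU}, up to the choice of cocycle signs.

\begin{proof}
We first work on the invariant subspace
\[
\F=\bigcap_{\nu_l=-1}\operatorname{Ker}\eta^l_0\subset\F(0),
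\]
where $\eta^l_0$ is the residue of $\eta^l(z)$. By the boson--fermion
correspondence, the kernel of $\eta^l_0$ is the Fock space of the modes
of $\chi_l^\pm(z)=\sum_{n\ne0}\chi^\pm_{l,n}z^{-n-1}$. Their only nonzero
anticommutators are $[\chi^-_{l,n},\chi^+_{l,-n}]=[n]$. Thus
$\F=\cH\otimes\Omega$, and $\Omega$ has a basis $v\otimes e^\mu$,
$\mu\in P$. Here $v$ is a monomial in the negative modes of the
$\chi_l^\pm$ and $\phi$, and for $\nu_l=-1$ the number of $\chi_l^+$
minus the number of $\chi_l^-$ in $v$ is $\mu_l$.

Give $\chi^\pm_{l,-n}$, $\phi_{-s}$ and $e^\mu$ the degrees $n$, $s$ and
$(\mu|\mu)/2$. The modes of $\chi^\pm_l$ in $v$ contribute at least
$|\mu_l|(|\mu_l|+1)/2$. Hence
\begin{equation}\label{bound}
d\ge\frac12\sum_{\nu_l=1}\mu_l^2+\frac12\sum_{\nu_l=-1}|\mu_l|
\end{equation}
on $\F$, and all $\F_d$ are finite dimensional.

We check \eqref{ZZ} for
$Z_i^\pm(z)=S_i^\pm(z)e^{\pm\al_i}z^{\pm\al_i}$. The nonzero contractions
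are
\[
\langle\chi_l^\mp(z)\chi_l^\pm(w)\rangle=\pm\Pi^{-1}\quad(\nu_l=-1),
\qquad\langle\phi(z)\phi(w)\rangle=(z-w)\Pi^{-1}.
\]
The left side of \eqref{ZZ} is
$B_{ij}\,e^{\al_i}e^{-\al_j}z^{\al_i}w^{-\al_j}$, where
\[
B_{ij}=R_{a_{ij}}(z,w)S_i^+(z)S_j^-(w)
-(-1)^{|i||j|}\epsilon_{ij}R_{a_{ij}}(w,z)S_j^-(w)S_i^+(z),
\]
with $\epsilon_{ii}=1$ and $\epsilon_{ij}=(-1)^{a_{ij}}$ for $i\ne j$.

Let $i\ne j$. By \eqref{R}, $R_{a_{ij}}(z,w)$ and
$\epsilon_{ij}R_{a_{ij}}(w,z)$ expand the same rational function. There
are three cases.
\begin{itemize}
\item If $a_{ij}=0$ or $-1$, this function is a polynomial. The fields
$S_i^+$ and $S_j^-$ have no fermion in common, so they supercommute.
\item If $a_{ij}=1$, the two fields have no contraction and share a
factor $\chi_l^+$ or $\chi_l^-$. So their product vanishes at $z=w$,
and $B_{ij}$ is $z^{-1}\delta(w/z)$ times this product.
\item If $a_{ij}=-2$, then $M$ is even, $\{i,j\}=\{r-1,r\}$ and
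$\nu_{r-1}=-1$. The poles of the single contraction are cancelled by
$R_{-2}=\Pi$.
\end{itemize}
In each case $B_{ij}=0$.

Let $i=j$, and suppose that $S_i^\pm$ is a product of $\ell$ fermions
$\chi$, where $\ell\in\{0,1,2\}$. Then $a_{ii}=2-2\ell$,
$\sigma_i=(-1)^\ell$ and $R_{a_{ii}}=\Pi^{\ell-1}$. Apply Wick's theorem.
Terms with fewer than $\ell$ contractions have polynomial coefficients
and cancel between the two orders. The fully contracted terms give the
difference of the two expansions of $\Pi^{-1}$, so
\begin{equation}\label{D}
B_{ii}=\frac{\delta(qw/z)-\delta(q^{-1}w/z)}{(q-q^{-1})zw}.
\end{equation}
If $S_i^\pm=\phi$, the contracted terms again give \eqref{D}, and the
remaining term is $z^{-1}\delta(w/z)\,{:}\phi(z)\phi(w){:}=0$.
Multiplying \eqref{D} by $(z/w)^{\al_i}$ gives \eqref{ZZ}.

So $\F$ is admissible by Lemma \ref{Z}. All relations hold on $\F$ by
Proposition \ref{crit}.

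For general $\kappa$, index the monomial basis of $\F(\kappa)$ by $\la$
and the oscillators. The powers $z^{\pm\kappa_l}$ cancel in
\eqref{currents}. Hence each generator sends a basis vector to a finite
combination of basis vectors, with coefficients that are Laurent
polynomials in the $q^{\kappa_l}$. If all $\kappa_l\in4\Z$, then
$\F(\kappa)=\F(0)$, including the signs. A basis vector with a fixed
index lies in $\F$ when these $\kappa_l$ are sufficiently negative,
because $\eta^l(z)$ applied to it is then regular at $z=0$. So every
matrix element of every relation is a Laurent polynomial vanishing on a
product of infinite sets, and is zero.
\end{proof}

\subsection{Highest weight $U_q(\widehat{\osp}(M|2N))$-modules}
Let $\F_0$ and $\F_1$ be the parts of $\F$ with degrees in $\Z$ and in
$\Z+\frac12$. Put $\ch V=\sum\dim V_{\mu,d}\,e^\mu p^d$ and
$(p)_\infty=\prod_{n\ge1}(1-p^n)$.

\begin{prop}\label{irr}
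We have $\F_0\cong V(\La_0)$ and $\F_1\cong V(\La_0+\ep_1)$. Their
characters equal those of $L(\La_0)$ and $L(\La_0+\ep_1)$. They are the
parts with integral and with half-integral powers of $p$ in
\begin{equation}\label{char}
\ch\F=\prod_{s\in\frac12+\Z_{\ge0}}(1+p^s)^{M-2\lfloor M/2\rfloor}\,
\frac{\prod_{\nu_l=1}(1+e^{\ep_l}p^s)(1+e^{-\ep_l}p^s)}
{\prod_{\nu_l=-1}(1-e^{\ep_l}p^s)(1-e^{-\ep_l}p^s)}.
\end{equation}
\end{prop}

Thus $\F_0$ and $\F_1$ deform the two level-one modules of
\cite[\S7]{KW}.

\begin{proof}
Let $\bigoplus_\mu U_\mu\otimes e^\mu$ be a nonzero graded subspace of
$\Omega$, stable under the $Z$-operators and contained in $\F_0$ or in
$\F_1$. For an operator $A$ in the fermions and $\beta\in P$, call
$(A,\beta)$ \emph{allowed} if $AU_\mu\subset U_{\mu+\beta}$ for all
$\mu$. For a field this refers to all its modes. Products and brackets of
allowed pairs are allowed, with the weights added. The pairs
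$(S_i^\pm,\pm\al_i)$ are allowed.

We show by descending induction on $l$ that
$(\chi_l^\pm,\pm(\ep_l-\ep_r))$ is allowed. For $l=r$ this is trivial. If
$\nu_{l+1}=1$, multiply $(S_l^\pm,\pm\al_l)$ by
$(1,\pm(\ep_{l+1}-\ep_r))$. If $\nu_{l+1}=-1$, take the supercommutator
of $S_l^\pm(z)$ with $\chi^\pm_{l+1,1}$; it equals $\chi_l^\pm(z)$ up to
sign.

The pairs $(1,\pm2\ep_r)$ are allowed as well. For odd $M$, anticommute
two modes of $(\phi,\pm\ep_r)$. For even $M$, combine
$(\chi^\pm_{r-1},\pm\al_r)$ with $(\chi^\mp_{r-1},\mp\al_{r-1})$, by a
product if $\nu_{r-1}=1$ and by an anticommutator if $\nu_{r-1}=-1$.

Every fermion mode now occurs in an allowed pair. Applying annihilation
operators to a nonzero vector, we find $1\in U_\mu$ for some $\mu$. The
weights $\mu$ for which $1\otimes e^\mu$ lies in the given half of $\F$
satisfy $\mu_l=0$ for $\nu_l=-1$, and have a fixed parity of
$\sum\mu_l$. They form one orbit under translation by $2\ep_r$ and the
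$\ep_l-\ep_r$ with $\nu_l=1$. So $1\in U_\mu$ for all of them. Creation
operators then produce every basis vector of that half.

By Lemma \ref{Z}, $\F_0$ and $\F_1$ are irreducible. The monomials span
lattices, and the same argument applies to their reductions. The lowest
degree of $\F_0$ is spanned by $1\otimes e^0$, and the highest weight in
the lowest degree of $\F_1$ is $\ep_1$. Proposition \ref{crit}(3) gives
the first two assertions.

To compute $\ch\F$, assign one of the $r$ bosons of $\cH$ to each index
$l$, and put $x=e^{\ep_l}$. An index with $\nu_l=1$ contributes
$(p)_\infty^{-1}\sum_nx^np^{n^2/2}$. By Jacobi's triple product this is
its factor in \eqref{char}. The same identity shows that the coefficient
of $x^n$ in $\prod_{m\ge1}(1+xp^m)(1+x^{-1}p^m)$ is
$(p)_\infty^{-1}\sum_{j\ge|n|}(-1)^{j+n}p^{j(j+1)/2}$. So an index with
$\nu_l=-1$ contributes
\[
\frac1{(p)_\infty^2}\sum_{n\in\Z}\sum_{j\ge|n|}
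(-1)^{j+n}x^np^{(j^2+j-n^2)/2}
=\prod_{s\in\frac12+\Z_{\ge0}}\frac1{(1-xp^s)(1-x^{-1}p^s)},
\]
where the equality is the classical identity proved in \cite{A}. The
remaining factor is the character of $\mathcal N$.
\end{proof}

\subsection{The exceptional types}
Let $\g$ be as in (b). The nodes $1,2$ form the diagram of $\fsl(2|1)$.
Consider $U'=U_{q^{1/k}}(\widehat{\fsl}(2|1))$ at level $k$. After
multiplying $h^i_n$ and $X^{-,i}_n$ by the unit $[1/k]$, its Drinfeld
relations are \eqref{hh}--\eqref{serre} for these two nodes with
$\gamma=q$. We use the following results of \cite{Y}: the Chevalley and
Drinfeld presentations of $U'$ are equivalent, and at $\hbar=0$ they
become presentations of $\widehat{\fsl}(2|1)$.

A \emph{vacuum module} is a $U'$-module $W$ generated by a nonzero vector
$v$ of weight and degree zero, with $X^{\pm,i}_nv=0$ for $n\ge0$ and
$h^i_nv=0$ for $n>0$. It is a highest weight module of weight $k\La_0$.
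The monomials in $f_0,f_1,f_2$ applied to $v$ span a lattice. Its
reduction $\overline W$ is a quotient of the classical vacuum module
$V^k$, which is induced from the trivial module of $\fsl(2|1)[t]$.

Let $W_k$ be the irreducible vacuum module. For every $k$ it is obtained
from the realization of $U'$ by six bosons in
\cite[Proposition 2]{AOS}. With the constants $e_{ab}$ there equal to
$1$, the currents applied to the Fock vacuum are regular at $z=0$. So
$W_k$ is the irreducible quotient of the submodule generated by this
vector.

For a positive integer $k$ no quotient is needed. Let $\F'$ be the module
$\F_0$ for $\osp(4|2)$ with signs $(-,+,+)$ and parameter $q^{1/k}$,
restricted to the nodes $1,2$. The algebra $U'$ acts on the graded tensor
power $\F'^{\otimes k}$ at level $k$ through the Drinfeld coproduct
\cite{Z1}, for which
\begin{align*}
\Delta X^{+,i}(z)&=X^{+,i}(z)\otimes1
+\gamma_1\psi^{-,i}(\gamma_1^{1/2}z)\otimes X^{+,i}(\gamma_1z),\\
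\Delta X^{-,i}(z)&=1\otimes X^{-,i}(z)
+\gamma_2X^{-,i}(\gamma_2z)\otimes\psi^{+,i}(\gamma_2^{1/2}z).
\end{align*}
Here $\gamma_1=\gamma\otimes1$ and $\gamma_2=1\otimes\gamma$.

\begin{lem}\label{vac}
Suppose that the weight $s\al_1+u\al_2$ occurs in degree $d$ of $W_k$,
and put $h=2u-s$.
\begin{enumerate}
\item Each degree of $W_k$ is finite dimensional, $u\le d$, and
$d\ge s^2/4+|s|/2$.
\item If $k$ is a positive integer, then $W_k$ is the submodule of
$\F'^{\otimes k}$ generated by $(1\otimes e^0)^{\otimes k}$. Moreover
$\overline W_k$ is irreducible, and
\[
d\ge\frac{s^2}4+\frac{|s|}2+\frac{h^2-k^2}{4k}.
\]
\item If $k\notin\mathbb Q$, then $\overline W_k=V^k$, and this module is
irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to consider the PBW basis of $V^k$. Each negative mode
raises $u$ by at most $1$. Only two currents raise $s$, each by $1$, and
both are odd; likewise for lowering $s$. So $d$ is at least the sum of
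the first $|s|$ terms of $1,1,2,2,\dots$. This sum is at least
$s^2/4+|s|/2$.

(3) A nonzero proper submodule of a quotient of $V^k$ contains a highest
weight vector of degree $d\ge1$. The Casimir operator of
$\widehat{\fsl}(2|1)$, whose dual Coxeter number is $1$, gives for its
weight
\begin{equation}\label{cas}
u(h+1-u)=d(k+1).
\end{equation}
This is impossible for $k\notin\mathbb Q$.

(2) Let $W$ be the submodule in question; it is a vacuum module. By
\eqref{bound}, a vector of weight $(k+1)\al_2$ in $\F'^{\otimes k}$ has
degree at least $(k+1)^2/k>k+1$. Hence $(X^{+,2}_{-1})^{k+1}v=0$. So
$\overline W$ is integrable of level $k$ over the subalgebra
$\widehat{\fsl}_2$ attached to $\al_2$.

The irreducibility of such a quotient of $V^k$ is known (see \cite{GS}),
and here it follows from \eqref{cas}. A highest weight vector has
$0\le h\le k$. If $d\ge1$, both factors on the left of \eqref{cas} are
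positive, since their sum and product are. Then $u\le d$ and
$h+1-u\le k$, which contradicts \eqref{cas}. So $\overline W$ is
irreducible, and $W=W_k$.

The translations in the Weyl group of $\widehat{\fsl}_2$ preserve $s$ and
$d-h^2/4k$, and change $h$ by arbitrary multiples of $2k$. Move $h$ into
$[-k,k]$ and apply (1) to get the inequality.
\end{proof}

Apply Lemma \ref{Z} to the nodes $1,2$ and the module $W_k$. This gives a
space $\Omega_k$ with operators $Z'^{\pm}_j(z)$, $j=1,2$. Let $Q'$ be the
lattice spanned by $\al_3,\dots,\al_r$, and put
$\Omega=\Omega_k\otimes\K[Q']$. If $w\in\Omega_k$ has weight $\mu$ and
degree $d$, give $w\otimes e^\la$ the weight $\mu+\la$ and the degree
\begin{equation}\label{deg}
\tilde d=d+(\mu|\la)+\tfrac12(\la|\la).
\end{equation}
For $i\ge3$ let $e^{\al_i}$ shift $\la$ by $\al_i$. Its sign and the
operator $z^{\al_i}$ are defined by \eqref{cocycle}, applied to the total
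weight $\mu+\la=\sum n_j\al_j$. Put
\begin{equation}\label{glue}
\begin{aligned}
Z_j^\pm(z)(w\otimes e^\la)&=z^{\pm(\al_j|\la)}\,
Z'^{\pm}_j(z)w\otimes e^\la&&(j=1,2),\\
Z_i^\pm(z)&=e^{\pm\al_i}z^{\pm\al_i}&&(i\ge3).
\end{aligned}
\end{equation}

\begin{prop}\label{exc}
Let $\g$ be $D(2,1;\al)$ with $\al\ne0,-1$, $G(3)$ or $F(4)$. The
currents $X^{\pm,i}(z)=\Gamma_i^\pm(z)\otimes Z_i^\pm(z)$ satisfy
\eqref{hh}--\eqref{serre} with $\gamma=q$, and
\begin{gather*}
\cH\otimes\Omega_k\otimes\K[Q']\cong V(\La_0),\\
\ch V(\La_0)=\frac1{(p)_\infty^{\,r-2}}\sum_{\la\in Q'}\sum_{\mu,d}
\dim(W_k)_{\mu,d}\;e^{\mu+\la}\,p^{\,d+(\mu|\la)+(\la|\la)/2}.
\end{gather*}
If $k$ is a positive integer or $k\notin\mathbb Q$, in particular for
$G(3)$ and $F(4)$, then $\ch V(\La_0)=\ch L(\La_0)$.
\end{prop}

By Lemma \ref{vac}, in these last cases the multiplicities on the right
are classical. They are given by the PBW theorem for $k\notin\mathbb Q$,
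and by the Kac--Wakimoto formula (see \cite{GK}) for positive integers
$k$.

\begin{proof}
We check \eqref{ZZ}. For $i,j\le2$ it is the relation on $\Omega_k$
multiplied by $z^{(\al_i|\la)}w^{-(\al_j|\la)}$. On the right side this
factor supplies the missing part $q^{\pm(\al_i|\la)}$ of $K_i^{\pm1}$.
For $i=j\ge3$ it is \eqref{D} with $\ell=0$. In all other cases
$a=a_{ij}$ is $0$ or $-1$. The left side is then a multiple of
$R_a(z,w)-(-1)^aR_a(w,z)$, which is zero.

Next we show that only finitely many $(\mu,d,\la)$ occur below a given
value of $\tilde d$. Write $\mu=s\al_1+u\al_2$ and $h=2u-s$. For
$D(2,1;\al)$ and $\la=n\al_3$, Lemma \ref{vac}(1) gives
\[
\tilde d=d-sn+n^2\ge\frac{|s|}2+\Bigl(n-\frac s2\Bigr)^2.
\]
For $G(3)$ and $F(4)$, the lattice $Q'$ is of type $A_1$ and $A_2$
respectively. Let $\varpi$ be its fundamental weight dual to $\al_3$. In
both cases $(\varpi|\varpi)=2/(k+1)$ and $(\mu|\la)=-u(\varpi|\la)$.
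Since $u=(h+s)/2$, we have
\[
\frac{s^2}4+\frac{h^2}{4k}-\frac{u^2}{k+1}=\frac{(h-ks)^2}{4k(k+1)}.
\]
So Lemma \ref{vac}(2) gives
\[
\tilde d\ge\frac{|s|}2-\frac k4+\frac{(h-ks)^2}{4k(k+1)}
+\frac12(\la-u\varpi\,|\,\la-u\varpi).
\]
In either case a bound on $\tilde d$ bounds $\la$ and $(\mu|\la)$. It
then bounds $d$ by \eqref{deg}, and leaves finitely many $\mu$. Thus
$\cH\otimes\Omega$ is admissible, and Proposition \ref{crit}(1) gives all
the relations.

The total weight determines $\la$. Hence a graded subspace of $\Omega$
stable under the $e^{\pm\al_i}$, $i\ge3$, has the form
$\Omega'\otimes\K[Q']$. It is stable under $Z_1^\pm,Z_2^\pm$ exactly when
$\Omega'$ is stable under $Z'^{\pm}_1,Z'^{\pm}_2$. Since $W_k$ is
irreducible, so is $\cH\otimes\Omega$, by Lemma \ref{Z}. The same
argument applies to the reduction whenever $\overline W_k$ is
irreducible.

All currents applied to $1\otimes v\otimes e^0$ are regular at $z=0$.
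Since $e_0$ is a polynomial in the $X^{-,i}_0$, $X^{-,i}_1$ and
$K_i^{-1}$, this is a highest weight vector of weight $\La_0$.
Proposition \ref{crit}(3) and Lemma \ref{vac} give the isomorphism and
the last assertion. The character formula follows from \eqref{deg}.
\end{proof}

\section{Vertex operators}

Let $\g=\osp(M|2N)$, and order the signs so that $\nu_1=-1$. The
coproduct $\Delta e_i=e_i\otimes1+t_i\otimes e_i$,
$\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i$ gives an action of $\Uq$ on
operators,
\[
\ad(e_i)x=e_ix-(-1)^{|i||x|}t_ixt_i^{-1}e_i,\qquad
\ad(f_i)x=[f_i,x]t_i\qquad(0\le i\le r).
\]
Define $h^*_n$ in the span of the $h^i_n$ by
$[h^*_n,h^j_{-n}]=-[(\ep_1|\al_j)n][n]/n$. Let $\Gamma^+_*(z)$ be the
corresponding exponential. Let $e^{-\ep_1}$ be an operator
$e^\mu\mapsto\pm e^{\mu-\ep_1}$ such that
$e^{-\ep_1}e^{\al_j}=(-1)^{(\ep_1|\al_j)}e^{\al_j}e^{-\ep_1}$. It is
unique up to a sign on each coset of $Q$. Put
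\[
\Psi(z)=\sum_n\Psi_nz^{-n-1}
=\Gamma_*^+(z)\,\eta^1(z)\,e^{-\ep_1}z^{-\ep_1}.
\]

\begin{prop}
Let $Y_n$ be the span of the operators
$\ad(e_{i_1})\cdots\ad(e_{i_m})\Psi_n$ on $\F$, with
$i_1,\dots,i_m\in I$. Then $Y=\bigoplus_nY_n$ is a level-zero
$\Uq$-module, and each $Y_n$ is the vector representation of $U_q(\g)$.
Consequently $x\otimes v\mapsto xv$ defines nonzero intertwiners
\[
Y\otimes V(\La_0)\to V(\La_0+\ep_1),\qquad
Y\otimes V(\La_0+\ep_1)\to V(\La_0).
\]
\end{prop}

\begin{proof}
Put a new index $\bullet$ with $\nu_\bullet=1$ in front of the signs.
This gives $\g^+=\osp(M+2|2N)$, a new simple root
$\al_\bullet=\ep_\bullet-\ep_1$, a space $\F^+$, and a module $\fa^+$ as
in Step 3 of the proof of Proposition \ref{crit}. The elements
$h^\perp_n=h^\bullet_n-h^*_n$ commute with $\Uq$. As a $\Uq$-module,
$\F^+$ is their Fock space tensored with copies of $\F$, one for each
value of $\mu_\bullet$.

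Write $X_n=X^{+,\bullet}_n$. We first prove the assertions about $Y$ with
$X_n$ in place of $\Psi_n$. Note that $X_n$ supercommutes with all
$X^{-,i}_m$, $i\in I$, and that $e_0t_0^{-1}$ is a polynomial in the
latter. Hence
\begin{equation}\label{low}
\ad(f_i)X_n=0\quad(i\in I),\qquad\ad(e_0)X_n=0.
\end{equation}

If $\omega y=K_\beta x$ with $x$ of weight $\beta$, then
$\omega F_iy=K_i[K_\beta x,e_i]$ is a nonzero multiple of
$K_{\beta+\al_i}\ad(e_i)x$. Also $\omega y_\bullet=K_\bullet X_{-1}$.
Since $\fa^+/\hbar\fa^+\cong\g^+$, the monomials in the $F_i$, $i\in I$,
applied to $y_\bullet$ span the part of $\fa^+$ in which $\al_\bullet$
has coefficient $-1$. So $y\mapsto K_\beta^{-1}\omega y$ carries a weight
basis of this part to a basis of $Y_{-1}$. Thus $Y_{-1}$ is a lowest
weight module with the character of the irreducible vector representation
of $\g$. It is therefore the vector representation of $U_q(\g)$.

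The element $F_\bullet e_0\in\fa^+$ has weight $-\ep_\bullet-\ep_1$. It
is nonzero, since $E_\bullet F_\bullet e_0=[-2]e_0$. Moreover
$\omega F_\bullet e_0=K_\bullet[\omega e_0,X_0]$. Hence $\ad(f_0)X_0$ is
a highest weight vector of $Y_{-1}$. By the nondegeneracy of the Cartan
matrix of $\g^+$, $[h^\perp_m,X_n]$ is a nonzero multiple of $X_{m+n}$.
So each $Y_n$ is the vector representation, and $\ad(f_0)X_n$ is a
highest weight vector of $Y_{n-1}$.

The operator $\ad(f_0)$ supercommutes with the $\ad(e_i)$, $i\in I$, so
it preserves $Y$. Furthermore $Y$ is spanned by monomials in
$\ad(f_0),\dots,\ad(f_r)$ applied to the $X_n$. By \eqref{low} and
\eqref{chev}, $\ad(e_0)$ preserves $Y$ too.

Finally take the matrix element from $\mu_\bullet=0$ to $\mu_\bullet=1$
between the vacuum vectors of the $h^\perp_n$. This operation commutes
with $\ad$ and sends $X_n$ to $\Psi_n$. The field $\Psi(z)$ is nonzero on
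both $\F_0$ and $\F_1$. Commutators with the $h^1_m$ shift its modes, so
the same is true of each $\Psi_n$. The operation is therefore injective
on each irreducible $Y_n$. Since $\Psi(z)$ interchanges $\F_0$ and
$\F_1$, Proposition \ref{irr} completes the proof.
\end{proof}

\end{document}
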